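\documentclass[12pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\CC}{{\mathcal{C}}}
\newcommand{\CJ}{{\mathcal{J}}}
\newcommand{\CO}{{\mathcal{O}}}
\newcommand{\CU}{{\mathcal{U}}}
\newcommand{\CX}{{\mathcal{X}}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Alb}{{\mathrm{Alb}}}
\newcommand{\alb}{{\mathrm{alb}}}
\newcommand{\Br}{{\mathrm{Br}}}
\newcommand{\Frac}{{\mathrm{Frac}}}
\newcommand{\Frob}{{\mathrm{Frob}}}
\newcommand{\Gal}{{\mathrm{Gal}}}
\newcommand{\gr}{{\mathrm{gr}}}
\newcommand{\Hom}{{\mathrm{Hom}}}
\newcommand{\Ker}{{\mathrm{Ker}}}
\newcommand{\Lie}{{\mathrm{Lie}}}
\newcommand{\Nrd}{{\mathrm{Nrd}}}
\newcommand{\NS}{{\mathrm{NS}}}
\newcommand{\Pic}{{\mathrm{Pic}}}
\newcommand{\red}{{\mathrm{red}}}
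\newcommand{\res}{{\mathrm{res}}}
\newcommand{\nonp}{(\text{non-}p)}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Spec}{Spec}
\font\cyr=wncyr10 at 12pt \newcommand{\Sha}{\hbox{\cyr X}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Brauer groups of arithmetic schemes\\ by restriction to curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\CX$ be a regular proper model, over the integers of a number field $K$, of a projective geometrically connected variety $X$. Qin proved that, up to finite groups, $\Br(\CX)$ is an extension of $\Br(X_{\bar K})^{G_K}$ by $\Sha(\Pic^0_{X/K})$. We give a short proof, which also splits the extension up to finite groups. It needs no $p$-adic comparison theorem, syntomic cohomology, weight argument or alteration. The main step is an elementary proof that, over a $p$-adic field, every homomorphism from the Chow group of zero-cycles of degree zero to $\ZZ_p$ kills the Albanese kernel.
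\end{abstract}

\tableofcontents

\section{Introduction}

Let $K$ be a number field and let $\CX$ be a regular scheme, proper and flat over $\CO_K$, whose generic fiber $X$ is projective and geometrically connected. When $X$ is a curve, the groups $\Br(\CX)$ and $\Sha(\Pic^0_{X/K})$ agree up to finite groups, by a theorem of Artin and Grothendieck \cite[\S4]{Gro}. In higher dimension a third group enters, namely $\Br(X_{\bar K})^{G_K}$. Tankeev \cite{Tan} treated special cases, Geisser \cite{Gei} studied the analogue over global function fields, and Qin \cite{Qin} proved the general relation between the three groups. The purpose of this article is to give a simpler proof of Qin's theorem.

\subsection{Main results}

Following \cite{Qin}, two abelian groups are \emph{almost isomorphic} if they become isomorphic after passing to subgroups of finite index and dividing by finite subgroups. A sequence $0\to H\to M\to N\to 0$ is \emph{exact up to finite groups} if $M\to N$ has finite cokernel and its kernel is almost isomorphic to $H$.

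\begin{thm}\label{main}
For $K$, $\CX$ and $X$ as above, the sequence
$$0\lra \Sha(\Pic^0_{X/K})\lra \Br(\CX)\stackrel{\res}{\lra} \Br(X_{\bar K})^{G_K}\lra 0$$
is exact up to finite groups. More precisely, there is a homomorphism $r$ such that
$$(r,\res):\Br(\CX)\lra \Sha(\Pic^0_{X/K})\oplus\Br(X_{\bar K})^{G_K}$$
has finite kernel and finite cokernel.
\end{thm}

The first assertion is \cite[Thm.~1.2]{Qin}. Its difficulty lies in the $p$-primary classes at the places above $p$. Qin handles them with a $p$-adic local invariant cycle theorem, whose proof uses the semi-stable comparison theorem, syntomic cohomology, $p$-adic \'etale Tate twists, weight-monodromy for surfaces and alterations. For large $p$, Qin also uses Fontaine--Laffaille--Messing theory. None of these is used here. The theorems that we quote are stated in \S\ref{prelim}. The only one about $p$-adic vanishing cycles is the computation of Bloch and Kato, modulo $p$ and for smooth schemes, and it is needed only at the good places.

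\subsubsection*{Local results}

Now let $K$ be a finite extension of $\QQ_p$ with residue field $\FF$, and let $X$ be a smooth projective geometrically connected variety over $K$. A \emph{regular model} of $X$ is a regular scheme, proper and flat over $\CO_K$, with generic fiber $X$. Write $\Br_1(X)$ for the kernel of $\Br(X)\to\Br(X_{\bar K})$. Theorem \ref{main} follows quickly from the next result.

\begin{thm}\label{local}
Let $\CX$ be a regular model of $X$ with special fiber $Y$.
\begin{itemize}
\item[(a)] The subgroup $\Br(\CX)+\Br_1(X)$ has finite index in $\Br(X)$.
\item[(b)] It equals $\Br(X)$ if $p>2$, $K/\QQ_p$ is unramified, $\CX$ is smooth over $\CO_K$, and $\dim_\FF H^0(Y,\Omega^1_Y)=\dim\Pic^0_{X/K}$.
\end{itemize}
\end{thm}

This takes the place of \cite[Cor.~1.9 and Cor.~4.10]{Qin}. Part (a) rests on two propositions about zero-cycles, both proved below. Let $A_0(X)$ be the Chow group of zero-cycles of degree zero.

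\begin{prop}\label{alb}
Every group homomorphism $A_0(X)\to\ZZ_p$ vanishes on the kernel of the Albanese map $\alb:A_0(X)\to\Alb_X(K)$.
\end{prop}

\begin{prop}[Saito--Sato]\label{detect}
Let $\CX$ be a regular model of $X$. A class in $\Br(X)$ that vanishes at every closed point of $X$ lies in $\Br(\CX)$.
\end{prop}

\begin{rem}
Colliot-Th\'el\`ene \cite{CT} conjectured that the Albanese kernel is the sum of a finite group and a divisible group. Qin pointed out in \cite[Rem.~1.12]{Qin} that this conjecture, together with the work of Saito and Sato, would give the local finiteness statement. We follow that route. Proposition \ref{alb} is a consequence of the conjecture which suffices for the purpose and can be proved directly.
\end{rem}

\begin{rem}
Given purity, Proposition \ref{detect} is \cite[Thm.~1.1.3(1)]{SS}, where it is deduced from higher local class field theory and Kerz's id\`ele class group. Proofs by refined Swan conductors were given by Bright and Newton \cite{BN} for smooth models, and by Krishna and Majumder \cite{KM} for an analogue in equal characteristic. We give a short proof with maximal orders. The prime-to-$p$ parts of Proposition \ref{detect} and Theorem \ref{local}(a) are due to Colliot-Th\'el\`ene and Saito \cite{CTSa}, and are reproved here. The idea that $H^0(Y,\Omega^1_Y)$ controls wild classes when $K$ has small ramification appears in \cite[Thm.~D]{BN}.
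\end{rem}

\subsection{Sketch of proofs}

\subsubsection{The two propositions}
A homomorphism $A_0(X)\to\ZZ_p$ defines a function $F$ on rational points, and on every curve $F$ is a $p$-adic abelian integral. Moving the curve in a pencil shows that $F$ is analytic. Comparing Taylor series along curves through one point shows that $dF$ is a global $1$-form. Such forms come from $\Alb_X$, and Proposition \ref{alb} follows.

For Proposition \ref{detect}, a class that is wildly ramified along a component of $Y$ becomes a division algebra of degree $p$ on a suitable cover. Two elements of its maximal order then show that it stays nontrivial on some curve. Lichtenbaum's duality detects it at a closed point of that curve.

\subsubsection{The two theorems}
Put $h=[K:\QQ_p]\dim\Pic^0_{X/K}$. By Tate duality, $\Br_1(X)$ contributes a copy of $(\QQ_p/\ZZ_p)^h$ to $\Br(X)/(\Br(\CX)+\Br(K))$. So Theorem \ref{local} only requires upper bounds for this quotient. For (a), the two propositions bound its $p$-corank by $h$. For (b), the $p$-torsion of its wild part embeds in $H^0(Y,\Omega^1_Y)$, which has $p^h$ elements. Theorem \ref{main} then follows by restriction to a single curve.

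\subsection{Notation and terminology}

\subsubsection*{Fields and varieties}
A \emph{$p$-adic field} is a finite extension of $\QQ_p$. We write $G_K$ for the absolute Galois group of $K$. All our statements are trivial when $\dim X=0$, so we assume $d=\dim X\geq1$. We put $P=\Pic^0_{X/K}$; its dual abelian variety is $\Alb_X$. Over a number field, $\Sha(P)$ is the kernel of $H^1(K,P)\to\prod_vH^1(K_v,P)$, where $v$ runs over all places.

\subsubsection*{Brauer groups}
Cohomology is \'etale. For a regular noetherian scheme $S$, the group $\Br(S)=H^2(S,\GG_m)$ is torsion. We also write $\Br(K)$ for its image in $\Br(X)$. For $\alpha\in\Br(X)$ and a zero-cycle $z=\sum n_xx$, put
$$\alpha(z)=\sum n_x\,\mathrm{cores}_{K(x)/K}(\alpha|_x)\in\Br(K).$$
This depends only on the rational equivalence class of $z$. If $K$ is $p$-adic, then $\Br(K)=\QQ/\ZZ$ and corestriction is bijective. In that case a class that extends to a proper model vanishes at every closed point $x$, since $\Br(\CO_{K(x)})=0$.

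\subsubsection*{Abelian groups}
We write $M[n]$, $M(p)$ and $M\nonp$ for the $n$-torsion, the $p$-primary torsion and the prime-to-$p$ torsion of $M$, and $T_pM=\varprojlim M[p^n]$. A torsion group $M$ is \emph{of cofinite type} if $M[\ell]$ is finite for every prime $\ell$. Then $M(p)$ is the sum of a finite group and $(\QQ_p/\ZZ_p)^c$, where $c$ is the rank of $T_pM$. Subquotients of $M$ are again of cofinite type, and those of finite exponent are finite.

\section{Preliminary}\label{prelim}

\subsection*{Quoted results}

\begin{thm}[Purity]\label{purity}
Let $S$ be a regular integral noetherian scheme.
\begin{itemize}
\item[(a)] {\rm\cite[Thm.~1.2]{Ces}} The group $\Br(S)$ injects into the Brauer group of the function field. Its image is the intersection of the groups $\Br(\CO_{S,s})$ over the points $s$ of codimension one.
\item[(b)] {\rm\cite{Fuj}} If $j$ is the inclusion of the complement of a regular divisor and $n$ is invertible on $S$, then $R^2j_*\mu_n=0$.
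\end{itemize}
\end{thm}

\begin{thm}[{\cite[Thm.~2.1]{CTSk}}]\label{descent}
If $X$ is smooth, projective and geometrically connected over a field $K$ of characteristic zero, then $\Br(X)\to\Br(X_{\bar K})^{G_K}$ has finite cokernel.
\end{thm}

\begin{thm}[Mattuck, Tate, Lichtenbaum]\label{duality}
Let $K$ be a $p$-adic field.
\begin{itemize}
\item[(a)] {\rm\cite[I, Lem.~3.3 and Cor.~3.4]{Mil}} For an abelian variety $A$ of dimension $g$ over $K$, the group $A(K)$ is the product of $\ZZ_p^{g[K:\QQ_p]}$ and a finite group. Its Pontryagin dual is $H^1(K,A^\vee)$.
\item[(b)] {\rm\cite{Lic}} A Brauer class on a smooth projective curve over $K$ is zero if it vanishes at all closed points.
\end{itemize}
\end{thm}

\begin{thm}[Chebotarev, Katz--Lang]\label{KL}
Let $V$ be a smooth connected variety over a finite field $\FF$ of characteristic $p$.
\begin{itemize}
\item[(a)] {\rm\cite[Thm.~7]{Ser}} The Frobenius elements of the closed points generate a dense subgroup of $\pi_1^{\mathrm{ab}}(V)$.
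\item[(b)] {\rm\cite[Thms.~1 and 2]{KL}} The kernel of $\pi_1^{\mathrm{ab}}(V)\to G_\FF$ is the product of a finite group and a pro-$p$ group. It is finite if $V$ is proper.
\end{itemize}
\end{thm}

\begin{thm}[{Bloch--Kato \cite[Thm.~1.4 and Cor.~1.4.1]{BK}}]\label{BK}
Let $K'$ be a $p$-adic field of absolute ramification index $p-1$, with uniformizer $\varpi$. Let $i$ and $j$ be the inclusions of the special fiber $Y$ and of the generic fiber in a smooth $\CO_{K'}$-scheme. Filter $U^0=i^*R^2j_*\mu_p^{\otimes2}$ by the subsheaves $U^n$, $n\geq1$, generated locally by the symbols $\{a,b\}$ with $a\equiv1\bmod\varpi^n$. Below, a tilde denotes any local lift from $\CO_Y$.
\begin{itemize}
\item[(a)] $\gr^0$ is generated locally by the symbols $\{\tilde a,\tilde b\}$ and $\{\tilde a,\varpi\}$ with $a,b\in\CO_Y^\times$.
\item[(b)] For $0<n<p$, the rule $a\,db/b\mapsto\{1+\varpi^n\tilde a,\tilde b\}$ is an isomorphism $\Omega^1_Y\cong\gr^n$.
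\item[(c)] $U^p=0$.
\end{itemize}
\end{thm}

We use the theorems of Bertini \cite{KA} and Lefschetz in the following form. Let $X$ be smooth, projective and geometrically connected of dimension $d\geq2$ over a field of characteristic zero. A general hypersurface section $H$ of large degree through finitely many given closed points is smooth and geometrically connected. The map $\Alb_H\to\Alb_X$ is surjective, and it is an isomorphism if $d\geq3$.

\subsection*{Cofiniteness}

The three groups in Theorem \ref{main} are of cofinite type, and so is $\Br(X)$ over a $p$-adic field. For $\Sha(P)$ this is the finiteness of Selmer groups. For the Brauer groups, the Kummer sequence and the inclusion $\Br(\CX)\subset\Br(\CX[1/\ell])$ reduce it to the finiteness of $H^2(-,\mu_\ell)$ for a proper scheme over $\bar K$, over a $p$-adic field, or over $\CO_K[1/\ell]$. This follows from the Leray spectral sequence, because constructible sheaves on these bases have finite cohomology groups \cite[I.2 and II.3]{Mil}.

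\subsection*{The pullback trick}

The next lemma is a form of the pullback trick of Colliot-Th\'el\`ene and Skorobogatov \cite{CTSk}, which is also used throughout \cite{Qin}.

Let $X$ be smooth, projective and geometrically connected over a field $K$ of characteristic zero. If $L\supset K$ is a number field or a $p$-adic field, then $H^3(L,\GG_m)=0$. So the Hochschild--Serre spectral sequence gives a map
$$\iota:H^1(L,P)\lra H^1(L,\Pic(X_{\bar L}))\cong\Br_1(X_L)/\Br(L).$$

\begin{lem}\label{retract}
There are an integer $m\geq1$, a zero-cycle $z$ of degree $m$ on $X$, and homomorphisms $r:\Br(X_L)/\Br(L)\to H^1(L,P)$, functorial in the extension $L/K$, with the following properties.
\begin{itemize}
\item[(a)] If $L$ is a number field or a $p$-adic field, then $r\circ\iota=m$. Moreover, if $\alpha\in\Br_1(X_L)$ and $r(\alpha)=0$, then $m^2\alpha\in\Br(L)$.
\item[(b)] If $L$ is $p$-adic, then $r$ kills every class that extends to a regular model of $X_L$. If $L$ is $\mathbb R$ or $\mathbb C$, then $r=0$.
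\end{itemize}
\end{lem}

\begin{proof}
Cut $X$ down to a smooth geometrically connected curve $C$ whose Jacobian $J$ surjects onto $\Alb_X$. Dually, $P\to J$ has finite kernel. By Poincar\'e reducibility, there is a homomorphism $J\to P$ such that $P\to J\to P$ is multiplication by a positive integer. Compose it with the map $\Pic_{C/K}\to J$ given by $D\mapsto\deg(c)D-\deg(D)c$, where $c$ is a closed point of $C$. We get $\rho:\Pic_{C/K}\to P$ such that $P\to\Pic_{C/K}\to P$ is multiplication by a positive multiple $m$ of $\deg(c)$. Take for $z$ the multiple of $c$ of degree $m$.

The group $H^1(L,\NS(X_{\bar L}))$ is killed by the product of $|\NS(X_{\bar K})_{\mathrm{tor}}|$ and the order of the image of $G_K$ in $\mathrm{Aut}(\NS(X_{\bar K}))$. Multiply $\rho$, $m$ and $z$ by twice this number. Then $m$ kills the cokernel of $\iota$, and $\rho$ is divisible by $2$.

By Tsen's theorem $\Br(C_L)=\Br_1(C_L)$, so we can define $r$ as the composite
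$$\Br(X_L)/\Br(L)\lra\Br(C_L)/\Br(L)\lra H^1(L,\Pic(C_{\bar L}))\stackrel{\rho}{\lra}H^1(L,P).$$
Functoriality of the spectral sequence gives $r\circ\iota=m$. Let $\alpha$ be as in (a), and write $m\alpha=\iota(\gamma)$ modulo $\Br(L)$. Applying $r$ gives $m\gamma=0$, so $m^2\alpha\in\Br(L)$. In (b), the class vanishes at all closed points, and hence on $C_L$ by Theorem \ref{duality}(b). The last claim holds because $2$ kills $H^1(\mathbb R,P)$.
\end{proof}

\section{Local results}

In this section $K$ is a $p$-adic field.

\subsection{Proof of Proposition \ref{alb}}

For an abelian variety $A$ over $\QQ_p$, let $\log:A(\QQ_p)\to\Lie(A)$ be the logarithm of the compact $p$-adic Lie group $A(\QQ_p)$. If $A=\Alb_X$, the dual of $\Lie(A)$ is $H^0(X,\Omega^1)$.

\begin{lem}\label{curve}
Let $C$ be a smooth projective connected curve over $\QQ_p$ with a rational point $c$, and let $f:A_0(C)\to\ZZ_p$ be a group homomorphism. Then $f=\langle\omega_C,\log(-)\rangle$ for some $\omega_C\in H^0(C,\Omega^1)$. In particular, the function $y\mapsto f(y-c)$ on $C(\QQ_p)$ is locally analytic, and its differential is $\omega_C$.
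\end{lem}

\begin{proof}
We have $A_0(C)=J(\QQ_p)$, where $J$ is the Jacobian. The logarithm identifies this group modulo torsion with a lattice in $\Lie(J)$. Any additive map from a $\ZZ_p$-lattice to $\ZZ_p$ preserves divisibility by $p^n$, so it is continuous and $\ZZ_p$-linear.
\end{proof}

For the next two lemmas, let $X$ be a smooth projective geometrically connected surface over $\QQ_p$ with a rational point $x$. Let $f:A_0(X)\to\ZZ_p$ be a group homomorphism, and put
$$F(y)=f(y-x),\qquad y\in X(\QQ_p).$$
Lemma \ref{curve} describes $F$ along every curve mapping to $X$.

\begin{lem}\label{analytic}
The function $F$ is analytic near $x$.
\end{lem}

\begin{proof}
Take a pencil of hyperplane sections $C_s$ such that $C_0$ is smooth and contains $x$, and $x$ is not a base point. View $s$ as an element of $\CO_{X,x}$ and complete it to a regular system of parameters $s,t$. These are analytic coordinates on $X(\QQ_p)$ near $x$.

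Let $\CJ$ be the relative Jacobian of the pencil over a Zariski neighborhood of $s=0$, and let $n$ be its relative dimension. Choose coordinates $s,u_1,\dots,u_n$ at the origin of $\CJ_0$ in which the zero section is $u=0$. After rescaling them by powers of $p$, the group law is a formal group law over $\ZZ_p[[s]]$. Its logarithm is a primitive of differential forms with integral coefficients, so it converges for $s,u_i\in p\ZZ_p$. Therefore
$$I(s,t)=\log_{\CJ_s}\big[(s,t)-(s,0)\big]\in\Lie(\CJ_s)=\QQ_p^n$$
is analytic on a polydisc around $(0,0)$. By Lemma \ref{curve}, on this polydisc
\begin{equation}\label{eqF}
F(s,t)=F(s,0)+\langle\omega_{C_s},I(s,t)\rangle.
\end{equation}

A nonzero form on $C_0$ has a nonzero germ at $x$. So the vectors $I(0,t)$ span $\QQ_p^n$, and we can choose a basis $I(0,\tau_1),\dots,I(0,\tau_n)$. Put $\tau_0=0$. The locus $t=\tau_i$ is an algebraic curve, which is smooth at $(0,\tau_i)$ with local coordinate $s$. Apply Lemma \ref{curve} to the smooth projective model of its component through that point. It shows that $F(s,\tau_i)$ is analytic near $s=0$, for $0\leq i\leq n$.

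Now set $t=\tau_1,\dots,\tau_n$ in \eqref{eqF}. By Cramer's rule, $s\mapsto\omega_{C_s}$ is analytic near $0$. Then \eqref{eqF} shows that $F$ is analytic near $(0,0)$.
\end{proof}

The next argument is in the spirit of the classical theorem that an analytic function which is rational in each variable is rational.

\begin{lem}\label{algebraic}
The germ of $dF$ at $x$ is the germ of a form $\omega\in H^0(X,\Omega^1)$. For every smooth connected projective curve $C\subset X$ through $x$, we have $\omega|_C=\omega_C$.
\end{lem}

\begin{proof}
Identify $F$ with its Taylor series in $\widehat\CO_{X,x}=\QQ_p[[s,t]]$. We claim that
\begin{equation}\label{euler}
s\,\partial_sF+a\,t\,\partial_tF\in\QQ_p(X)\qquad\text{for }a=1,2.
\end{equation}
Fix $a$ and put $\lambda=t/s^a$. The substitution $t=\lambda s^a$ is an injection $\QQ_p[[s,t]]\to\QQ_p[\lambda][[s]]$, so it embeds $\QQ_p(X)$ in $\QQ_p(\lambda)((s))$. Consider the smooth projective curve over $\QQ_p(\lambda)$ with function field $\QQ_p(X)$. The embedding defines a rational point $e$ on it, which maps to $x$ and has local parameter $s$. Spread this out over a dense affine open subset $S$ of the $\lambda$-line. We obtain
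\begin{itemize}
\item a smooth projective family of geometrically connected curves $\CC\to S$, with a morphism $\CC\to X$;
\item a section $e$, which is contracted to $x$ and has local equation $s=0$;
\item a basis $\eta_1,\dots,\eta_n$ of the $\CO(S)$-module $H^0(\CC,\Omega^1_{\CC/S})$, which gives a basis on each fiber.
\end{itemize}
Expand the $\eta_i$ along $e$ as elements of $\CO(S)[[s]]\,ds$. In the same module, put
$$\eta_0=\frac{\partial}{\partial s}\big(F(s,\lambda s^a)\big)\,ds.$$
At each point of $S(\QQ_p)$, Lemma \ref{curve} says that $\eta_0$ specializes to the expansion of a regular form on the fiber. So the minors of size $n+1$ of the matrix of coefficients of $\eta_0,\dots,\eta_n$ vanish on the infinite set $S(\QQ_p)$. They lie in $\CO(S)$, and so they are zero. Since $\eta_1,\dots,\eta_n$ are linearly independent over $\QQ_p(\lambda)$, it follows that $\eta_0$ is a $\QQ_p(\lambda)$-linear combination of them. Hence $s\,\eta_0/ds\in\QQ_p(X)$, which is \eqref{euler}.

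By \eqref{euler}, both partial derivatives of $F$ lie in $\QQ_p(X)\cap\widehat\CO_{X,x}=\CO_{X,x}$. So $\omega=dF$ is a rational $1$-form, regular at $x$. For $C$ as in the statement, $\omega|_C$ and $\omega_C$ have the same germ at $x$, and so they are equal.

Suppose that $\omega$ has a nonzero polar divisor. Near a general closed point $y$ of this divisor we can write $\omega=\omega_0/\varphi$, with $\omega_0$ and $\varphi$ regular, $\varphi(y)=0$ and $\omega_0(y)\neq0$. A general hypersurface section $C$ of large degree through $x$ and $y$ is smooth and connected, and $\omega_0(y)$ does not kill its tangent line at $y$. Then $\omega|_C$ has a pole at $y$. This is impossible, since $\omega|_C=\omega_C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{alb}]
Let $f:A_0(X)\to\ZZ_p$ be a homomorphism, and let $\xi=\sum n_ix_i$ be a nonzero cycle in the Albanese kernel. We make three reductions.

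First, for a finite extension $L/K$, push-forward sends $\xi_L$ to $[L:K]\xi$. Since $\ZZ_p$ is torsion-free, we may assume that the $x_i$ are rational points.

Second, let $X'$ be the Weil restriction of $X$ to $\QQ_p$. Since $X'(\QQ_p)=X(K)$, the cycle $\xi$ defines a cycle $\xi'$ on $X'$. Base change followed by push-forward along $X'_K\to X$ is a map $A_0(X')\to A_0(X)$ that sends $\xi'$ to $\xi$. Over $\bar\QQ_p$, the variety $X'$ is the product of the conjugates of $X$, and the components of $\alb(\xi')$ are the conjugates of $\alb(\xi)=0$. So we may assume $K=\QQ_p$.

Third, the Albanese kernel of a curve is zero, and if $d>2$ we can cut by hypersurfaces through the $x_i$ without changing $\Alb_X$. So we may assume that $X$ is a surface.

Apply Lemma \ref{algebraic} with $x=x_1$, and take a smooth connected projective curve $C\subset X$ through all the $x_i$. Let $\xi_C\in A_0(C)$ be the class of $\sum n_ix_i$. By functoriality of the logarithm,
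\[f(\xi)=\langle\omega|_C,\log\xi_C\rangle=\langle\omega,\log\alb(\xi)\rangle=0.\qedhere\]
\end{proof}

\subsection{Proof of Proposition \ref{detect}}

From now on, $\CX$ is a regular model of $X$ with special fiber $Y$. We first recall the residue map on tame classes. Let $V$ be a regular dense open subscheme of $Y_\red$. Let $\CU$ be the open subscheme $X\cup V$ of $\CX$, with inclusions $i:V\to\CU$ and $j:X\to\CU$. By purity, $\Br(\CU)=\Br(\CX)$. Regular local rings are factorial, so $R^1j_*\GG_m=0$. The Leray spectral sequence therefore gives
\begin{equation}\label{tame}
\Br_V(X):=H^2(\CU,j_*\GG_m)=\Ker\big(\Br(X)\to H^0(V,i^*R^2j_*\GG_m)\big),
\end{equation}
and the Kummer sequence gives
\begin{equation}\label{kummer}
(R^2j_*\GG_m)[n]=R^2j_*\mu_n\qquad\text{for all }n\geq1.
\end{equation}
From the divisor sequence $0\to\GG_m\to j_*\GG_m\to i_*\ZZ\to0$ we get an exact sequence
\begin{equation}\label{residue}
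0\lra\Br(\CX)\lra\Br_V(X)\stackrel{\partial}{\lra}H^2(V,\ZZ)=H^1(V,\QQ/\ZZ).
\end{equation}

\begin{lem}\label{arc}
For every closed point $y\in V$ there is a closed point $x\in X$ with the following property: if $\alpha\in\Br_V(X)$ vanishes at $x$, then $\partial\alpha(\Frob_y)=0$.
\end{lem}

\begin{proof}
Divide $\widehat\CO_{\CX,y}$ by lifts of a regular system of parameters of $\CO_{V,y}$. The quotient is the ring of integers $\CO_L$ of a finite extension $L/K$. Its residue field is that of $y$, and a local equation of $V$ is a uniformizer. So $\partial$ commutes with pullback to $\Spec\CO_L$. There, $\partial$ followed by evaluation at Frobenius is the invariant map of $\Br(L)$. Take for $x$ the image of $\Spec L$.
\end{proof}

Wild classes are treated by the next lemma. The reduction to prime degree in its proof is familiar from the ramification theory of coverings (cf.\ \cite{KS}), and the two kinds of division algebra that occur are classical (cf.\ \cite{Sal}).

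\begin{lem}\label{wild}
Let $\alpha\in\Br(X)$. Suppose that $\alpha$ pulls back to zero under every $K$-morphism $\Spec L\to X$, where $L$ is a field of transcendence degree one over $K$. Then $\alpha$ vanishes over $\Frac(\CO^{sh}_{\CX,\eta})$ for every generic point $\eta$ of $Y$.
\end{lem}

\begin{proof}
Suppose that it does not vanish for some $\eta$.

\emph{Step 1: reduction to prime degree.} The finite Galois extensions of $\Frac(\CO^{sh}_{\CX,\eta})$ are solvable. So $\alpha$ is split by a tower of extensions of prime degree. Let $E$ be the last field in the tower over which $\alpha\neq0$. Then $\alpha_E$ is the class of a division algebra $D$ of prime degree $\ell$. Let $R$ be the valuation ring of $E$, with uniformizer $\pi$ and separably closed residue field $\kappa$. The field $E$ is generated over $\Frac(\CO^{sh}_{\CX,\eta})$ by a finite extension of $K(X)$. If $\CX'$ is the normalization of $\CX$ in this extension, then $R$ is a strict henselization of $\CX'$ at a point above $\eta$.

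\emph{Step 2: two elements of the maximal order.} Since $R$ is henselian, its valuation extends to $D$ by the formula $\ell^{-1}\mathrm{ord}_\pi\circ\Nrd$. The valuation ring $\Lambda\subset D$ is the maximal order, and it is free of rank $\ell^2$ over $R$. So the ramification index $e$ is $1$ or $\ell$, and the residue algebra $\bar D$ has dimension $\ell^2/e>1$ over $\kappa$. As $\kappa$ is separably closed, $\bar D$ is a purely inseparable field extension of $\kappa$. In particular $\ell=p$.

Let $w\in\Lambda$ have residue $\bar w\notin\kappa$. Its reduced characteristic polynomial $\chi_w$ has degree $p$, so it reduces to the minimal polynomial of $\bar w$. Thus
\begin{equation}\label{charpoly}
\chi_w(T)\equiv T^p-\Nrd(w)\pmod\pi.
\end{equation}
We choose $u,w\in\Lambda$ as follows, and put $a=\Nrd(u)$ and $b=\Nrd(w)$.
\begin{itemize}
\item[(I)] If $e=p$, let $u$ be a uniformizer of $\Lambda$ and let $\bar w\notin\kappa$. Then $a$ is a uniformizer of $R$, and we take $\pi=a$. We have $wu\in u\Lambda$. Also $d\bar b\neq0$ in $\Omega^1_\kappa$, because $\bar b=\bar w^p\notin\kappa^p$.
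\item[(II)] If $e=1$, choose $u,w$ with $\bar D=\kappa(\bar u,\bar w)$. Then \eqref{charpoly} holds for $u$ as well. We have $wu-uw\in\pi\Lambda$. Also $d\bar a\wedge d\bar b\neq0$, because $[\kappa^p(\bar a,\bar b):\kappa^p]=p^2$.
\end{itemize}

\emph{Step 3: specialization to a curve.} These data descend to a subring $B\subset R$ that is \'etale over an affine open subset of $\CX'$. After enlarging and localizing $B$, we may assume the following.
\begin{itemize}
\item $\pi\in B$, the ring $B/\pi$ is smooth of dimension $d$ over $\FF$, and $p$ is a unit times a power of $\pi$.
\item $\Lambda$ descends to a finite free $B$-algebra $\Lambda_B$ containing $u$ and $w$, and $\Lambda_B[1/p]$ is an Azumaya algebra representing the pullback of $\alpha$.
\item $\chi_u$ and $\chi_w$ have coefficients in $B$, and the congruences and relations of Step 2 hold over $B$.
\item The form $d\bar b$ in case (I), or $d\bar a\wedge d\bar b$ in case (II), vanishes nowhere on $\Spec B/\pi$.
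\end{itemize}
Let $S$ be a strict henselization of $B$ at a closed point of $\Spec B/\pi$. It is regular of dimension $d+1$, with perfect residue field $\bar\FF$. By \eqref{charpoly}, replacing $w$ by $w-c$ with $c\in S$ replaces $b$ by $b-c^p$ modulo $\pi$. This preserves $d\bar b$, the congruence \eqref{charpoly} and the relation between $u$ and $w$. So we may assume that $b$ lies in the maximal ideal of $S$. In case (II), we arrange the same for $a$.

Then $\pi,b$ in case (I), or $\pi,b,a$ in case (II), are part of a regular system of parameters of $S$. Hence $S$ has a regular system of parameters $\pi,b,t_2,\dots,t_d$, with $t_2=a-\pi$ in case (II). Put
$$S'=S/(t_2,\dots,t_d),\qquad R'=S'_{(\pi)},\qquad L=\Frac(S').$$
In both cases, $R'$ is a discrete valuation ring with uniformizer $\pi=\Nrd(u)$. The element $b$ is not a $p$-th power in its residue field $\kappa'$, since $b$ is a uniformizer of $S'/\pi$.

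The ideal $(t_2,\dots,t_d)$ is a prime of height $d-1$ that does not contain $p$. Since $S$ is ind-\'etale over $B$, this prime lies over a prime of height $d-1$ of the $d$-dimensional affine $K$-domain $B[1/p]$, and the residue extension is algebraic. So $L$ has transcendence degree one over $K$.

\emph{Step 4: the contradiction.} By hypothesis $\alpha_L=0$. So $\Lambda'=\Lambda_B\otimes_BR'$ is an order in the matrix algebra $M_p(L)$, and it stabilizes a lattice $M\subset L^{\oplus p}$. By the Cayley--Hamilton theorem, $\pi=\det(u)\in u\Lambda'$. Thus $wu\in u\Lambda'$ in case (II) as well as in case (I). It follows that $w$ preserves $uM$, and so it acts on $M/uM$. This is a $\kappa'$-vector space of dimension one, because $\det(u)$ is a uniformizer. Hence $w$ acts on it by a scalar, and by \eqref{charpoly} this scalar is a $p$-th root of $b$ in $\kappa'$. This is a contradiction.
\end{proof}

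\begin{proof}[Proof of Proposition \ref{detect}]
Let $\alpha$ vanish at all closed points. By Theorem \ref{duality}(b), it vanishes on the normalization of every integral curve in $X$. So Lemma \ref{wild} applies. It says that the section of $R^2j_*\GG_m$ defined by $\alpha$ has zero stalk at each generic point of $Y$. Hence $\alpha\in\Br_V(X)$ for some $V$. By Lemma \ref{arc} and Theorem \ref{KL}(a), $\partial\alpha=0$. By \eqref{residue}, $\alpha\in\Br(\CX)$.
\end{proof}

\subsection{Proof of Theorem \ref{local}(a)}

Let $m$, $z$ and $r$ be as in Lemma \ref{retract}, and put
$$W=\Br(X)/(\Br(\CX)+\Br(K)),\qquad h=[K:\QQ_p]\dim P.$$
The map $r$ factors through $W$, so the kernel of $\iota:H^1(K,P)\to W$ is killed by $m$. By Theorem \ref{duality}(a), the image of $\Br_1(X)$ in $W$ therefore contains a subgroup
\begin{equation}\label{W0}
W_0\cong(\QQ_p/\ZZ_p)^h.
\end{equation}
Since $W$ is of cofinite type, the following two lemmas show that $W/W_0$ is finite. This proves Theorem \ref{local}(a).

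\begin{lem}
The rank of $T_pW$ is at most $h$.
\end{lem}

\begin{proof}
Evaluation gives a map $W\to\Hom(A_0(X),\QQ/\ZZ)$. Let $\alpha$ represent an element of its kernel. The value of the class $m\alpha-\alpha(z)$ on a closed point $x$ is $\alpha(mx-\deg(x)z)=0$. So this class lies in $\Br(\CX)$ by Proposition \ref{detect}. Thus the kernel is killed by $m$, and we get an injection
$$T_pW\lra T_p\Hom(A_0(X),\QQ/\ZZ)=\Hom(A_0(X),\ZZ_p).$$
By Proposition \ref{alb}, the target is $\Hom(\Gamma,\ZZ_p)$, where $\Gamma$ is the image of $A_0(X)$ in $\Alb_X(K)$.

Let $C$ and $J$ be as in the proof of Lemma \ref{retract}. The quotient $J(K)/A_0(C)$ embeds in $\Ker(\Br(K)\to\Br(C))$, so it is killed by $m$. The cokernel of $J(K)\to\Alb_X(K)$ has finite exponent, by Poincar\'e reducibility. By Theorem \ref{duality}(a), $\Gamma$ is then an open subgroup of $\Alb_X(K)$, and $\Hom(\Gamma,\ZZ_p)\cong\ZZ_p^h$.
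\end{proof}

\begin{lem}[{cf.\ \cite[Cor.~2.6]{CTSa}}]
The group $W\nonp$ is finite.
\end{lem}

\begin{proof}
Let $V$ be the regular locus of $Y_\red$. By \eqref{kummer} and Theorem \ref{purity}(b), we have $\Br(X)\nonp\subset\Br_V(X)$. Choose a closed point $y_i$ on each connected component of $V$, and let $x_i\in X$ be the point given by Lemma \ref{arc}. Let $H\subset\Br(X)\nonp$ be the subgroup of classes that vanish at all the $x_i$. Each $\Frob_{y_i}$ topologically generates an open subgroup of $G_\FF$. So by Theorem \ref{KL}(b), only finitely many elements of $H^1(V,\QQ/\ZZ)\nonp$ kill all the $\Frob_{y_i}$. By \eqref{residue}, the image of $H$ in $W$ is finite.

Take a smooth projective geometrically connected curve $Z\subset X$ through the $x_i$. The kernel of
$$(\Br(X)/\Br(K))\nonp\lra(\Br(Z)/\Br(K))\nonp$$
is contained in the image of $H$. The target is a quotient of $H^1(K,\Pic^0_{Z/K})\nonp$, which is finite by Theorem \ref{duality}(a).
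\end{proof}

\subsection{Proof of Theorem \ref{local}(b)}

Assume the hypotheses of Theorem \ref{local}(b). We take $V=Y$, so that $\CU=\CX$.

\begin{lem}\label{omega}
There is an isomorphism of \'etale sheaves $i^*R^2j_*\mu_p\cong\Omega^1_Y$.
\end{lem}

\begin{proof}
Let $K'=K(\mu_p)$, and let $\theta:\Gal(K'/K)\cong\FF_p^\times$ be the cyclotomic character. The field $K'$ has a uniformizer $\varpi$ with $\varpi^{p-1}=-p$, and $\sigma(\varpi)/\varpi$ is the Teichm\"uller lift of $\theta(\sigma)$. Apply Theorem \ref{BK} to $\CX_{\CO_{K'}}$, whose special fiber is again $Y$. Since $[K':K]$ is prime to $p$, restriction followed by the product with a generator of $\mu_p$ identifies $i^*R^2j_*\mu_p$ with the $\theta$-eigensheaf of $U^0$. Moreover, taking eigensheaves is exact.

The lifts $\tilde a,\tilde b$ can be chosen on $\CX$, and then they are Galois invariant. Teichm\"uller lifts are $p$-th powers, so the group acts trivially on $\gr^0$. It acts on $\gr^n$ through $\theta^n$ for $0<n<p$. As $p>2$, the only $n$ with $0\leq n<p$ and $\theta^n=\theta$ is $n=1$. So the eigensheaf is $\gr^1\cong\Omega^1_Y$.
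\end{proof}

\begin{proof}[Proof of Theorem \ref{local}(b)]
By proper base change, every $\chi\in H^1(Y,\QQ/\ZZ)$ lifts to $H^1(\CX,\QQ/\ZZ)=H^2(\CX,\ZZ)$. Let $(\chi,p)\in\Br_Y(X)$ be the image of this lift under the map $\ZZ\to j_*\GG_m$ that sends $1$ to $p$. Since $p$ is an equation of $Y$, we have $\partial(\chi,p)=\chi$. The class $(\chi,p)$ vanishes over $\bar K$, because $\chi$ is torsion and $p$ has roots of all orders there. By \eqref{residue},
\begin{equation}\label{tamealg}
\Br_Y(X)\subset\Br(\CX)+\Br_1(X).
\end{equation}
The classes $(\chi,p)$ with $\chi\in H^1(\FF,\QQ/\ZZ)$ make up $\Br(K)$. So by Theorem \ref{KL}(b), $\Br(\CX)+\Br(K)$ is a subgroup of finite index in $\Br_Y(X)$.

It follows that $Q=\Br(X)/\Br_Y(X)$ is the quotient of $W$ by a finite subgroup. By \eqref{W0}, the image $Q_0$ of $W_0$ in $Q$ is isomorphic to $(\QQ_p/\ZZ_p)^h$. On the other hand, $Q$ embeds in $H^0(Y,i^*R^2j_*\GG_m)$ by \eqref{tame}. By \eqref{kummer} and Theorem \ref{purity}(b), $Q$ is $p$-primary. By \eqref{kummer} and Lemma \ref{omega},
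$$|Q[p]|\leq|H^0(Y,\Omega^1_Y)|=|\FF|^{\dim P}=p^h=|Q_0[p]|.$$
The divisible subgroup $Q_0$ is a direct summand of $Q$. A complement has no $p$-torsion, so it is zero. Hence $\Br(X)=\Br_Y(X)+\Br_1(X)$, and \eqref{tamealg} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $K$ be a number field again. For a finite place $v$, let $\CX_v$ and $X_v$ be the base changes of $\CX$ to the completions $\CO_v$ and $K_v$. The scheme $\CX_v$ is a regular model of $X_v$, since it has the same completed local rings as $\CX$ at the points of its special fiber.

The hypotheses of Theorem \ref{local}(b) hold for almost all $v$. Indeed, $\dim H^0(X,\Omega^1)=\dim P$ in characteristic zero, and both smoothness and this dimension persist over a dense open subset of $\Spec\CO_K$. Apply Theorem \ref{local}(a) at the remaining places. We obtain one integer $N\geq1$ such that
\begin{equation}\label{uniform}
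N\cdot\Br(X_v)\subset\Br(\CX_v)+\Br_1(X_v)\qquad\text{for every finite place }v.
\end{equation}
Fix $m$, $z$ and $r$ as in Lemma \ref{retract}, applied to $X/K$. By part (b) of that lemma, $r$ maps $\Br(\CX)$ into $\Sha(P)$. The next lemma is a converse.

\begin{lem}\label{global}
If $\alpha\in\Br(X)$ and $r(\alpha)\in\Sha(P)$, then $m^3N\alpha\in\Br(\CX)+\Br(K)$.
\end{lem}

\begin{proof}
Put $\alpha'=m^2N\alpha$ and $\beta=m\alpha'-\alpha'(z)$. We show that $\beta\in\Br(\CX)$.

Let $v$ be a finite place. By \eqref{uniform}, $N\alpha_v=\delta+\gamma$ with $\delta\in\Br(\CX_v)$ and $\gamma\in\Br_1(X_v)$. Since $r$ kills $\alpha_v$ and $\delta$, it kills $\gamma$. By Lemma \ref{retract}(a), $\alpha'_v=m^2\delta+c$ for some $c\in\Br(K_v)$. As $\delta(z)=0$, we have $\alpha'_v(z)=mc$. Hence $\beta_v=m^3\delta\in\Br(\CX_v)$.

Let $R$ be the local ring of $\CX$ at a generic point of the fiber over $v$. The map $\Spec\widehat R\to\CX$ factors through $\CX_v$, so $\beta$ extends over $\widehat R$. We can therefore represent $\beta$ by a central simple $K(X)$-algebra $D$ whose completion contains an Azumaya $\widehat R$-order $\widehat\Lambda$. Then $D\cap\widehat\Lambda$ is an $R$-order with completion $\widehat\Lambda$, so it is Azumaya. Thus $\beta\in\Br(R)$. By Theorem \ref{purity}(a), $\beta\in\Br(\CX)$.
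\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Consider
$$\Phi=(r,\res):\Br(\CX)\lra\Sha(P)\oplus\Br(X_{\bar K})^{G_K}.$$
Both sides are of cofinite type. So it is enough to show that the kernel and the cokernel have finite exponent.

Let $\Phi(\alpha)=0$. By Lemma \ref{retract}(a), $m^2\alpha$ is the image of some $c\in\Br(K)$. At every finite place, $mc_v=m^2\alpha_v(z)=0$. So $2mc=0$ by the Brauer--Hasse--Noether theorem, and $2m^3\alpha=0$.

Let $\gamma\in\Sha(P)$, and lift $\iota(\gamma)$ to $\alpha\in\Br_1(X)$. Then $r(\alpha)=m\gamma$ and $\res(\alpha)=0$. By Lemma \ref{global}, the image of $\Phi$ contains $(m^4N\gamma,0)$.

Let $n$ be the order of the cokernel in Theorem \ref{descent}. Given $\xi\in\Br(X_{\bar K})^{G_K}$, write $n\xi=\res(\alpha_0)$ with $\alpha_0\in\Br(X)$. Lift $m\alpha_0-\iota(r(\alpha_0))\in\Br(X)/\Br(K)$ to $\alpha\in\Br(X)$. Then $r(\alpha)=0$ and $\res(\alpha)=mn\xi$. By Lemma \ref{global}, the image of $\Phi$ contains $(0,m^4Nn\xi)$.

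Thus $\Phi$ has finite kernel and finite cokernel. It follows that $\res$ has finite cokernel, and that $r:\Ker(\res)\to\Sha(P)$ has finite kernel and finite cokernel. This is the asserted exactness up to finite groups.
\end{proof}

\section{Applications}

The consequences for Artin's finiteness question in \cite[\S5]{Qin} are deduced there from the exact sequence of Theorem \ref{main}, so the present proof supports them as well. We record two further consequences. The first is immediate from the splitting.

\begin{cor}
In the situation of Theorem \ref{main}, for all but finitely many primes $\ell$,
$$\Br(\CX)(\ell)\cong\Sha(\Pic^0_{X/K})(\ell)\oplus\Br(X_{\bar K})^{G_K}(\ell).$$
\end{cor}

The second recovers \cite[Cor.~1.9]{Qin} for a projective generic fiber.

\begin{cor}
In the situation of Theorem \ref{local}, the map $\Br(\CX)\to\Br(X_{\bar K})^{G_K}$ has finite kernel and finite cokernel.
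\end{cor}

\begin{proof}
The cokernel is finite by Theorems \ref{local}(a) and \ref{descent}. If $\alpha$ lies in the kernel, then $m^2\alpha$ is the image of some $c\in\Br(K)$ by Lemma \ref{retract}, and $mc=m^2\alpha(z)=0$. So the kernel is killed by $m^3$. It is of cofinite type, and hence finite.
\end{proof}

\end{document}
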